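\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{es}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\et}{\text{\'et}}
\newcommand{\RHom}{R\mathscr{H}om}
\newcommand{\Dad}{D^{\mathrm{ad}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sC}{\mathscr{C}}
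\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\ff}{\mathfrak{f}}

\title{Nearby cycles and the adic Verdier dual via finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaisin and Welliaveetil showed that the nearby cycles functor of a formal model
commutes with Verdier duality, and that semi-constructible complexes are
therefore reflexive. We give a short proof of their theorem, for all formal
models and all bounded complexes. It rests on one statement about supports,
which we prove using a finite cover, a blow-up and the proper base change
theorem for schemes. Huber's theory of tubes, on which the earlier proofs
depend, is not needed.
\end{abstract}

\maketitle

{\hypersetup{linkcolor=black}\tableofcontents}

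\section{Introduction}

Since the work of Raynaud, rigid analytic spaces have been studied through their
formal models, whose special fibres are algebraic varieties. In \'etale
cohomology one passes from the analytic space to the variety by the nearby
cycles functor of Berkovich \cite{Ber} and Huber \cite{Hub96}. For schemes over
a henselian discrete valuation ring, Gabber proved that nearby cycles commute
with duality, cf.\ \cite[Th\'eor\`eme 4.2]{Ill}, and \cite{LZ} for general
bases. The analytic counterpart, which holds with no constructibility
hypothesis, is the main theorem of the article \cite{GW} of Gaisin and
Welliaveetil. The purpose of this note is to give a simpler proof of it.

\subsection{The duality theorem}

Let $X$ be a \emph{fine} $k$-adic space, i.e.\ one that is separated and of
finite type over $k$, and let $\fX$ be a formal model of $X$. Write $\Dad$ and
$D$ for the Verdier duals on $X$ and on the special fibre $\fX_s$. Theorem 4.4
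of \cite{GW} asserts that on bounded complexes
\[
R\psi_\fX\circ \Dad\simeq D\circ R\psi_\fX,\qquad
R\psi_\fX\circ \Dad\circ\Dad\simeq D\circ D\circ R\psi_\fX,
\]
and that $\sF\simeq\Dad\Dad\sF$ when $\sF$ is semi-constructible. All three
assertions are proved in Theorem \ref{main} below. In \S\ref{sec:reflexive} we
also recover the criterion for reflexivity of \cite[Theorem 5.2]{GW}.

\subsection{Earlier proofs}

We know of two proofs, the original one and one by Hansen \cite{Han}, who also
records the compatibility with the biduality maps. Both deduce the theorem from
the comparison
\begin{equation}\label{eq:intro}
R\Gamma_c(X,\sF)\simeq R\Gamma_c(\fX_s,R\psi_\fX\sF),
\end{equation}
applied over every \'etale open of $\fX_s$. The difficulty lies in
\eqref{eq:intro}, and both proofs import it from the work of Huber. In
\cite[Lemma 2.34]{GW} it enters through \cite[Corollary 3.5.11]{Hub96}, by which
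$R\psi$ commutes with extension by zero. That corollary comes from Huber's
computation of the cohomology of tubes, which is in turn built on his comparison
between affinoid adic spaces and henselian schemes, cf.\ \S\S 3.2--3.6 in
loc.\ cit.

\subsection{Supports of nearby cycles}

The duality theorem needs much less than a computation of the stalks of
$R\psi_\fX\sF$. It is enough to know where they vanish. In Proposition
\ref{support} we show that
\begin{equation}\label{eq:introsupp}
\Supp(R\psi_\fX\sF)\subset \spe(\Supp\sF),
\end{equation}
where $\spe\colon X\to\fX_s$ is the specialization map and $\Supp$ is the set of
points with non-zero stalk. This weaker statement can be proved by a direct
induction on the cohomological degree. A class of positive degree dies on an
\'etale covering. After a finite cover and a blow-up, this covering is refined
by a Zariski covering of a formal model. The induction hypothesis and proper
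base change show that passing to this model does not lose the class.

The inclusion \eqref{eq:introsupp} gives both \eqref{eq:intro} and a projection
formula for $R\psi_\fX$ in a few lines, and the theorem follows from these two by
adjunction. The projection formula allows us to use \eqref{eq:intro} for the one
model $\fX$ only, so that its compatibility with \'etale maps never has to be
checked. We use no comparison theorem between adic spaces and schemes, no
henselization along an ideal, and no limit of adic spaces or of models. Of
Huber's cohomological results we need only the description of finite direct
images and the construction of $R\Gamma_c$ and its right adjoint, without which
the theorem cannot be stated. The results we quote are collected in
\S\ref{sec:quoted}.

\subsection{Sources of the argument}

What is new here is the proof. The statements \eqref{eq:intro} and
\eqref{eq:introsupp} are contained in Huber's work, cf.\ \cite[\S 3.5, Theorem
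5.7.8]{Hub96} and \cite[\S 2]{Hub98}. The combination of finite covers with an
induction on the degree is borrowed from Gabber's proof of the affine analogue of
proper base change \cite{Gab}. The use of proper base change along admissible
blow-ups goes back to Fujiwara \cite{Fuj} and Huber. The device of compactifying
only the special fibre (Lemma \ref{compactification}) is not ours either;
compare \cite[\S 2]{Hub98} and Kobak's construction of Huber's compactification
\cite{Kob}. Finally, the duality morphism is built from a trace and a cup product
as in \cite{Ill} and \cite{Han}, and the adjunction argument of
\S\ref{sec:dual} is the usual one for local Verdier duality, cf.\
\cite[Expos\'e XVIII, \S 3.1]{SGA4}.

\medskip
\noindent\textit{Notation:} The field $k$ is algebraically closed and complete
for a non-trivial real valuation. Its valuation ring, maximal ideal and residue
field are $k^0$, $k^{00}$ and $\tilde k$, and $\pi$ is a non-zero element of
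$k^{00}$. We set $\Lambda:=\mathbb Z/\ell^n\mathbb Z$ with $\ell$ a prime
invertible in $\tilde k$. Sheaves are \'etale sheaves of $\Lambda$-modules,
$\cD(X)$ is their unbounded derived category, and $\otimes$ is the derived
tensor product. The fine \'etale site of \cite{GW} has the same topos as
$X_{\et}$, since it contains the affinoids \'etale over $X$, cf.\ \cite[Expos\'e
III, 4.1]{SGA4}. We therefore do not distinguish the two.

\section{Formal schemes and nearby cycles}

\subsection{Moderate formal schemes}

A \emph{formal model} of a fine space $X$ is a quasi-compact separated formal
$k^0$-scheme, topologically of finite presentation, with generic fibre $X$. Flat
models exist by Raynaud's theorem \cite[\S 4]{BL}. In order to compactify them we
relax the finiteness condition on the special fibre.

\begin{defi}
A \emph{chart} is a formal scheme $\Spf A$, where $A$ is a $\pi$-adically
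complete and $\pi$-torsion free $k^0$-algebra such that the Tate ring $A[1/\pi]$
is topologically of finite type over $k$. A formal $k^0$-scheme is
\emph{moderate} if it has an open covering by charts.
\end{defi}

Flat formal models are moderate. So is every $\pi$-torsion free formal scheme
locally of finite type over a moderate one, and in particular every formal scheme
\'etale over a moderate one.

A moderate formal scheme $\fX$ is of type (S) in the sense of \cite[\S
1.9]{Hub96}. It has a special fibre $\fX_s$, a generic fibre $\fX_\eta$ and a
continuous map $\spe\colon\fX_\eta\to\fX_s$, all functorial in $\fX$. On a chart
they are given by
\[
\fX_s=\Spec(A/k^{00}A),\quad \fX_\eta=\Spa(A[1/\pi],A^+),\quad
\spe(y)=\{a : |a(y)|<1\},
\]
where $A^+$ is the integral closure of $A$ in $A[1/\pi]$.

\subsection{The nearby cycles functor}

Let $\fX$ be moderate or a formal model, and put $X:=\fX_\eta$. Every scheme
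\'etale over $\fX_s$ lifts uniquely to a formal scheme $\fU$ \'etale over $\fX$,
and $\fU_s\mapsto\fU_\eta$ defines a morphism of sites
$\nu\colon X_{\et}\to\fX_{s,\et}$, cf.\ \cite[Lemma 3.5.1]{Hub96}. By definition
$R\psi_\fX:=R\nu_*$. Thus $R\psi$ commutes with \'etale localization on $\fX$,
and $R^q\psi_\fX\sF$ is the sheaf associated with
$\fU_s\mapsto H^q(\fU_\eta,\sF)$. For a morphism $\ff\colon\fY\to\fX$ with
generic fibre $f$, composition of direct images gives
\begin{equation}\label{eq:leray}
R\psi_\fX\circ Rf_*\simeq R\ff_{s*}\circ R\psi_\fY,\qquad
R\Gamma(X,-)\simeq R\Gamma(\fX_s,R\psi_\fX(-)).
\end{equation}
The cup product
$\cup\colon R\psi_\fX\sF\otimes R\psi_\fX\sF'\to R\psi_\fX(\sF\otimes\sF')$ is
the adjoint of the tensor product of the two counits. It is natural and
symmetric.

A geometric point of $X$ is a morphism $\Spa(K,K^+)\to X$ with $K$ complete and
algebraically closed. It is said to lie over the image of the closed point.
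Geometric points form a conservative family, cf.\ \cite[\S 2.5]{Hub96}.

\begin{defi}
Let $\sF$ be a complex on a scheme or on an adic space over $k$. Then $\Supp\sF$
is the set of points over which the geometric stalks of $\sF$ are not acyclic.
We do not take the closure.
\end{defi}

A geometric point of $X$ over $y$ extends to a map $\Spf K^+\to\fX$, and $K^+$ is
strictly henselian. Hence the stalk of $\nu^*\sG$ at this point is a geometric
stalk of $\sG$ over $\spe(y)$, and
\begin{equation}\label{eq:pullback}
\Supp(\nu^*\sG)=\spe^{-1}(\Supp\sG).
\end{equation}

\subsection{Results used without proof}\label{sec:quoted}

We need the following foundational facts about adic spaces.

\begin{enumerate}[label=(A\arabic*)]
\item\label{A:finite} If $f\colon Y\to X$ is finite then $f_*$ is exact, and a
geometric stalk of $f_*\sF$ is the product of the stalks of $\sF$ at the finitely
many geometric points above, cf.\ \cite[Proposition 2.6.3]{Hub96}. So if $f$ is
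also surjective, $\sF\to f_*f^*\sF$ is injective and $\Supp(f_*f^*\sF)=\Supp\sF$.

\item\label{A:etale} An affinoid space \'etale over $X=\Spa(R,R^+)$ is an open
subspace of the analytification of an \'etale $R$-scheme, cf.\ \cite[Corollary
1.7.3 (iii)]{Hub96}. An \'etale $R$-scheme is locally standard \'etale, cf.\
\cite[Tag 00UE]{St}. So every space \'etale over $X$ is locally an open subspace
of the finite $X$-space defined by $R[T]/(P)$, for some monic $P\in R[T]$.

\item\label{A:rational} Every open covering of $\Spa(R,R^+)$, with $R$ complete,
is refined by the rational subsets $\{|c_0|,\dots,|c_m|\leq|c_a|\}$,
$0\leq a\leq m$, for suitable $c_0,\dots,c_m\in R$ generating the unit ideal,
cf.\ \cite[Lemma 2.6]{Hub94}.

\item\label{A:proper} Let $Y$ be quasi-compact, quasi-separated and of
${}^+$weakly finite type over $k$. The last condition means that $Y$ is locally
$\Spa(R,R^+)$, where $R$ is topologically of finite type over $k$ and $R^+$ is
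the smallest ring of integral elements containing $k^0$ and some finite set. Then
$Y$ is proper over $k$ provided that, for every complete real valued field $K/k$
and every valuation ring $k^0\subset K^+\subset K^0$ of $K$, each $k$-morphism
$\Spa(K,K^0)\to Y$ extends uniquely to $\Spa(K,K^+)$, cf.\ \cite[\S 1.3, in
particular Lemma 1.3.10]{Hub96}.

\item\label{A:shriek} Let $X$ be fine with structure map $p_X$. On $\cD^+(X)$ the
functor $R\Gamma_c(X,-)=Rp_{X!}$ is $R\Gamma(\overline X,j_!(-))$, for any open
immersion $j$ of $X$ into an adic space $\overline X$ proper over $k$. It has a
right adjoint $p_X^!$, and we set $\omega_X:=p_X^!\Lambda\in\cD^+(X)$. If
$g\colon U\to X$ is \'etale and $U$ is fine, then $Rp_{U!}=Rp_{X!}\circ g_!$ and
hence $\omega_U=g^*\omega_X$, cf.\ \cite[Theorems 5.4.3 and 7.1.1]{Hub96}.
\end{enumerate}

From the theory of schemes we use the following.

\begin{enumerate}[label=(S\arabic*)]
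\item\label{S:pbc} If $g\colon S'\to S$ is proper, $\sG\in\cD^+(S')$ and $\bar x$
is a geometric point of $S$, then
$(Rg_*\sG)_{\bar x}=R\Gamma(S'_{\bar x},\sG)$, cf.\ \cite[Expos\'e XII,
\S 5]{SGA4}.

\item\label{S:nagata} A separated $\tilde k$-scheme $S$ of finite type has an
open immersion $j$ into a proper $\tilde k$-scheme $\overline S$, cf.\ \cite[Tag
0F41]{St}. The functor $R\Gamma_c(S,-)=R\Gamma(\overline S,j_!(-))$ has a right
adjoint, whose value on $\Lambda$ we denote by $\omega_S$, cf.\ \cite[Expos\'e
XVIII, 3.1.4]{SGA4}.

\item\label{S:bidual} For such an $S$, let $D:=\RHom(-,\omega_S)$. The canonical
map $\sG\to DD\sG$ is an isomorphism for $\sG\in\cD^b_c(S)$, cf.\ \cite[Th.\
finitude, 4.3]{SGA45}.
\end{enumerate}

\section{Supports of nearby cycles}

In this section we prove \eqref{eq:introsupp} and draw from it the two
consequences on which the duality theorem rests.

\subsection{Two lemmas on charts}

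Let $\fX=\Spf A$ be a chart and $X:=\fX_\eta$. The first lemma is well known.

\begin{lem}\label{closed}
The map $\spe\colon X\to\fX_s$ is closed.
\end{lem}

\begin{proof}
Let $Z\subset X$ be closed. The preimage of a principal open set $\{a\neq0\}$ is
the rational subset $\{|a|=1\}$, so $\spe$ is a spectral map and $\spe(Z)$ is
pro-constructible. By \cite[Tag 0903]{St} it suffices to show that $\spe(Z)$ is
stable under specialization.

Let $y\in Z$ and let $x$ be a specialization of $\spe(y)$. Let $\kappa$ be the
residue field of the valuation ring $k(y)^+$, so that $A\to\kappa$ has kernel
$\spe(y)$. Choose a valuation ring of $\kappa$ which contains the image of $A$
and has centre $x$. Its preimage in $k(y)^+$ is a valuation ring of $k(y)$. It
defines a specialization $y'\in X$ of $y$ with $\spe(y')=x$, and $y'\in Z$
because $Z$ is closed.
\end{proof}

\begin{lem}\label{refine}
Let $\{V_i\to X\}$ be an \'etale covering. There is a morphism
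$\ff\colon\fY\to\fX$ of moderate formal schemes such that
\begin{enumerate}
\item $\ff_s$ is proper, and $f:=\ff_\eta$ is finite and surjective;
\item $\fY$ has an open covering $\{\fY_a\}$ such that each map
$\fY_{a,\eta}\to X$ factors through one of the $V_i$.
\end{enumerate}
\end{lem}

\begin{proof}
By \ref{A:etale} and the quasi-compactness of $X$, we may assume that the
covering is finite and that $V_i$ is open in the finite $X$-space $Z_i$ defined
by $A[1/\pi][T]/(P_i)$, with $P_i$ monic. Rescaling $T$ by a power of $\pi$, we
may assume $P_i\in A[T]$. Adjoining roots one at a time, we obtain an $A$-algebra
$B$, finite free of positive rank, over which every $P_i$ splits as
$\prod_j(T-b_{ij})$. The space $Y:=(\Spf B)_\eta$ is finite and surjective over
$X$.

The root $b_{ij}$ defines an $X$-morphism $\sigma_{ij}\colon Y\to Z_i$. For fixed
$i$ the graphs of these morphisms cover $Z_i\times_XY$, since
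$\prod_j(T-b_{ij})$ vanishes there. Given $y\in Y$, choose $i$ and $v\in V_i$
with the same image in $X$ as $y$, and then a point of $Z_i\times_XY$ over
$(v,y)$. This point lies on one of the graphs, so $\sigma_{ij}(y)=v$ for some
$j$. Hence the open sets $\sigma_{ij}^{-1}(V_i)$ cover $Y$.

Refine this covering by the rational subsets $Y_a$ attached to elements
$c_0,\dots,c_m$ as in \ref{A:rational}. After multiplying by a power of $\pi$ we
may take the $c_a$ in $B$, where they generate an open ideal. Let $\fY$ be the
$\pi$-adic completion of the blow-up of $\Spec B$ along this ideal. It is covered
by the formal spectra $\fY_a$ of the completions of the rings
$B[c_0/c_a,\dots,c_m/c_a]\subset B[1/c_a]$. These are charts with generic fibres
$Y_a$. Thus $\fY_\eta=Y$ and (2) holds. The morphism $\ff_s$ is proper because a
blow-up along a finitely generated ideal is projective and $B$ is finite over
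$A$.
\end{proof}

\subsection{The inclusion of supports}

\begin{prop}\label{support}
Let $\fX$ be a moderate formal scheme with generic fibre $X$, and let
$\sF\in\cD^+(X)$. Then $\Supp(R\psi_\fX\sF)\subset\spe(\Supp\sF)$.
\end{prop}

\begin{proof}
By the spectral sequence
$R^p\psi_\fX(\mathcal H^q\sF)\Rightarrow\mathcal H^{p+q}(R\psi_\fX\sF)$ we may
assume that $\sF$ is a sheaf. We show that
$\Supp(R^q\psi_\fX\sF)\subset\spe(\Supp\sF)$ by induction on $q$, for all $\fX$
and all sheaves $\sF$ at once.

Let $\bar x$ be a geometric point over a point $x\notin\spe(\Supp\sF)$, and
consider an element of $(R^q\psi_\fX\sF)_{\bar x}$. The hypothesis on $x$ is
preserved when $\fX$ is replaced by an \'etale neighbourhood of $\bar x$. So we
may assume that $\fX$ is a chart and that our element is the germ of a class
$\alpha\in H^q(X,\sF)$.

Suppose $q=0$. The set $Z\subset\Supp\sF$ of points at which the section $\alpha$
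is non-zero is closed. By Lemma \ref{closed}, $\fX_s\smallsetminus\spe(Z)$ is an
open neighbourhood of $x$, and $\alpha$ vanishes on its preimage in $X$.

Suppose $q\geq1$. Then $\alpha$ vanishes on some \'etale covering of $X$. Let
$\ff\colon\fY\to\fX$ be given by Lemma \ref{refine} for this covering, and let
$\Phi$ be the fibre of $\ff_s$ over $\bar x$. Consider the maps
\begin{align*}
(R^q\psi_\fX\sF)_{\bar x}
&\xrightarrow{\ (i)\ }(R^q\psi_\fX(f_*f^*\sF))_{\bar x}\\
&\xrightarrow{(ii)}H^q(\Phi,R\psi_\fY(f^*\sF))\\
&\xrightarrow{(iii)}H^0(\Phi,R^q\psi_\fY(f^*\sF)).
\end{align*}
We claim that all three are injective.

By \ref{A:finite} the map $\sF\to f_*f^*\sF$ is injective, and its cokernel
$\mathscr Q$ has $\Supp\mathscr Q\subset\Supp\sF$. By induction
$(R^{q-1}\psi_\fX\mathscr Q)_{\bar x}=0$, so (i) is injective. The map (ii) is
the isomorphism given by the exactness of $f_*$, by \eqref{eq:leray} and by
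proper base change \ref{S:pbc}. Lastly, $\ff_s$ sends $\spe(\Supp f^*\sF)$ into
$\spe(\Supp\sF)$, which does not contain $x$. By induction the sheaves
$R^i\psi_\fY(f^*\sF)$ with $i<q$ therefore vanish on $\Phi$, and so the edge map
(iii) is an isomorphism.

The composite sends the germ of $\alpha$ to the restriction to $\Phi$ of the
global section of $R^q\psi_\fY(f^*\sF)$ defined by $f^*\alpha$. This section is
zero, because $f^*\alpha$ vanishes on every $\fY_{a,\eta}$. Hence the germ of
$\alpha$ is zero.
\end{proof}

\subsection{The projection formula}

For $\sG\in\cD(\fX_s)$ let $\epsilon\colon\sG\to R\psi_\fX\nu^*\sG$ be the unit
of adjunction. For $\sF\in\cD(X)$ we set
\[
\rho_\sG:=\cup\circ(\epsilon\otimes1)\colon\
\sG\otimes R\psi_\fX\sF\longrightarrow R\psi_\fX(\nu^*\sG\otimes\sF).
\]

\begin{cor}\label{projection}
Let $\fX$ be moderate and $\sF\in\cD^+(X)$. If $\sG$ is a sheaf on $\fX_s$ whose
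stalks are finite free $\Lambda$-modules, then $\rho_\sG$ is an isomorphism.
\end{cor}

\begin{proof}
Fix a geometric point $\bar x$ over $x\in\fX_s$. After passing to an \'etale
neighbourhood, there is a map $\phi\colon\Lambda^r\to\sG$ which is bijective at
$\bar x$. Its cone $\sC$ is a bounded complex of flat sheaves with
$x\notin\Supp\sC$. Hence $\sC\otimes R\psi_\fX\sF$ vanishes at $\bar x$. So does
$R\psi_\fX(\nu^*\sC\otimes\sF)$, by \eqref{eq:pullback} and Proposition
\ref{support}. Therefore $\phi$ identifies the stalk of $\rho_\sG$ at $\bar x$
with that of $\rho_{\Lambda^r}$, which is an isomorphism.
\end{proof}

\subsection{Cohomology with compact support}

To apply Proposition \ref{support} to compact supports we must compactify the
generic and the special fibre together. This is the reason for allowing moderate
formal schemes.

\begin{lem}\label{compactification}
Let $\fX$ be a flat formal model of a fine space. Then $\fX$ is an open formal
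subscheme of a moderate formal scheme $\overline\fX$ such that $\overline\fX_s$
is proper over $\tilde k$ and $\overline\fX_\eta$ is proper over $k$.
\end{lem}

\begin{proof}
Put $S:=\fX_s$ and choose $j\colon S\to\overline S$ as in \ref{S:nagata}. After a
blow-up, the complement of $S$ is the support of an effective Cartier divisor.
Then $j$ is affine and $\cO_{\overline S}\subset j_*\cO_S$. Let $\overline\fX$ be
the topological space $\overline S$, equipped with the sheaf
$\cO\subset j_*\cO_\fX$ of those sections whose reduction lies in
$\cO_{\overline S}$. Its restriction to $S$ is $\fX$.

Let $W=\Spec R$ be an affine open of $\overline S$. Then $W\cap S$ is affine, so
it underlies an open $\Spf A\subset\fX$, and $A':=\cO(W)$ is the preimage in $A$
of $R\subset A/k^{00}A$. Since $k^{00}A\subset A'\subset A$, the ring $A'$ is
open in $A$ and $\pi$-adically complete, and $A'[1/\pi]=A[1/\pi]$. Since
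$(k^{00})^2=k^{00}$, we have $k^{00}A'=k^{00}A$ and so $A'/k^{00}A'=R$. The
sequence
\[
0\to A'\to A\to (A/k^{00}A)/R\to0
\]
stays exact after inverting an element $g\in A'$ and completing, because its last
term is killed by $\pi$. So $\cO(W\cap\{g\neq0\})=A'\langle1/g\rangle$, i.e.\
$(W,\cO|_W)=\Spf A'$. Thus $\overline\fX$ is moderate with special fibre
$\overline S$.

It remains to check the conditions of \ref{A:proper}. The space
$\overline\fX_\eta$ is quasi-compact and quasi-separated because $\overline S$
is. It is of ${}^+$weakly finite type because $A'=k^0[E]+k^{00}A$ for a finite
set $E$ lifting generators of $R$, and every ring of integral elements contains
the topologically nilpotent elements. Now let $\Spa(K,K^0)\to\overline\fX_\eta$
and $K^+$ be given. As $\overline S$ is proper, the reduction
$\Spec(K^0/K^{00})\to\overline S$ extends uniquely to $\Spec(K^+/K^{00})$. Choose
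$W$ containing the image of the closed point. Our morphism is then given by a
homomorphism $A'\to K^0$. This takes values in $K^+$, since it does so modulo
$K^{00}$, and so defines an extension to $\Spa(K,K^+)$. Any other extension has
the same reduction. It therefore factors through the same chart and is given by
the same homomorphism.
\end{proof}

\begin{es}
Let $\fX=\Spf k^0\langle T\rangle$ and $\overline S=\mathbb P^1_{\tilde k}$. The
chart at infinity has $A'=k^0[T^{-1}]+k^{00}\cdot k^0\langle T,T^{-1}\rangle$,
and $\overline\fX_\eta$ is the closed unit disc with one point of rank two added.
It is not of finite type over $k$, so it has no formal model in Raynaud's sense.
\end{es}

\begin{cor}\label{compact}
Let $\fX$ be a flat formal model of a fine space $X$. There is an isomorphism
$R\Gamma_c(X,\sM)\simeq R\Gamma_c(\fX_s,R\psi_\fX\sM)$, natural in
$\sM\in\cD^+(X)$.
\end{cor}

\begin{proof}
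Let $j_\eta$ and $j_s$ be the generic and special fibres of the open immersion
$\fX\subset\overline\fX$ of Lemma \ref{compactification}. The complex
$R\psi_{\overline\fX}(j_{\eta!}\sM)$ restricts to $R\psi_\fX\sM$ on $\fX_s$. By
Proposition \ref{support} it vanishes outside $\fX_s$. Hence the adjunction map
\[
j_{s!}R\psi_\fX\sM\to R\psi_{\overline\fX}(j_{\eta!}\sM)
\]
is an isomorphism. Apply $R\Gamma(\overline\fX_s,-)$ and use \eqref{eq:leray},
\ref{A:shriek} and \ref{S:nagata}.
\end{proof}

\begin{rem}\label{nonflat}
Corollaries \ref{projection} and \ref{compact} also hold for a formal model $\fX$
which is not flat. Indeed, the $\pi$-power torsion defines a closed immersion
$i\colon\fX'\to\fX$, where $\fX'$ is a flat model of the same space, and
$R\psi_\fX=i_{s*}R\psi_{\fX'}$. The functor $i_{s*}$ satisfies the projection
formula and preserves $R\Gamma_c$.
\end{rem}

\section{Adic Verdier dual}\label{sec:dual}

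Let $X$ be a fine $k$-adic space and $\fX$ any formal model of $X$. We abbreviate
$R\psi_\fX$ to $R\psi$ and $\omega_{\fX_s}$ to $\omega_s$.

\begin{defi}[cf.\ \cite{GW}]
The \emph{adic Verdier dual} is $\Dad:=\RHom(-,\omega_X)$. It carries $\cD^b(X)$
into $\cD^+(X)$. A complex $\sF\in\cD^b(X)$ is \emph{semi-constructible} if
$R\psi_\fU(\sF|_U)\in\cD^b_c(\fU_s)$ for every fine $U$ \'etale over $X$ and
every formal model $\fU$ of $U$.
\end{defi}

We write $\ev\colon\Dad\sF\otimes\sF\to\omega_X$ for the evaluation map and
$\delta_\sF\colon\sF\to\Dad\Dad\sF$ for the biduality map, and use the same
symbol $\delta$ on $\fX_s$.

\begin{lem}\label{trace}
There is a morphism $t\colon R\psi(\omega_X)\to\omega_s$ such that, for every
$\sM\in\cD^+(X)$, the following map is bijective:
\[
\Hom(\sM,\omega_X)\to\Hom(R\psi\sM,\omega_s),\qquad a\mapsto t\circ R\psi(a).
\]
\end{lem}

\begin{proof}
The left side is $\Hom(R\Gamma_c(X,\sM),\Lambda)$ and the right side is
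$\Hom(R\Gamma_c(\fX_s,R\psi\sM),\Lambda)$. Corollary \ref{compact} thus gives a
bijection between them which is natural in $\sM$. Let $t$ be the image of the
identity of $\omega_X$. By naturality the bijection has the stated form.
\end{proof}

We fix such a $t$. For $\sF\in\cD(X)$, consider the pairing
\begin{equation}\label{eq:pairing}
R\psi(\Dad\sF)\otimes R\psi\sF\xrightarrow{\ \cup\ }R\psi(\Dad\sF\otimes\sF)
\xrightarrow{R\psi(\ev)}R\psi(\omega_X)\xrightarrow{\ t\ }\omega_s .
\end{equation}
It corresponds to a morphism $\theta_\sF\colon R\psi(\Dad\sF)\to D(R\psi\sF)$,
natural in $\sF$.

\begin{thm}[{\cite[Theorem 4.4]{GW}}]\label{main}
Let $X$ be a fine $k$-adic space and $\fX$ a formal model of $X$.
\begin{enumerate}
\item For every $\sF\in\cD^+(X)$, the morphism
$\theta_\sF\colon R\psi(\Dad\sF)\to D(R\psi\sF)$ is an isomorphism.
\item For every $\sF\in\cD^b(X)$ there is a natural isomorphism
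$R\psi(\Dad\Dad\sF)\simeq DD(R\psi\sF)$, under which $R\psi(\delta_\sF)$
corresponds to $\delta_{R\psi\sF}$.
\item If $\sF$ is semi-constructible, then $\delta_\sF\colon\sF\to\Dad\Dad\sF$ is
an isomorphism. In particular $R\psi(\Dad\Dad\sF)\simeq R\psi\sF$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $u\colon W\to\fX_s$ be \'etale with $W$ affine, let $m\in\mathbb Z$, and
put $\sG:=u_!\Lambda[-m]$. We have $\Hom(\sG,-)=H^m(W,-)$, and these functors
together detect isomorphisms in $\cD(\fX_s)$. So it suffices to show that
$\Hom(\sG,\theta_\sF)$ is bijective. The stalks of $u_!\Lambda$ are finite free,
and $\nu^*\sG\otimes\sF\in\cD^+(X)$. We have bijections
\begin{align*}
\Hom(\sG,R\psi(\Dad\sF))
&\overset{(i)}{\simeq}\Hom(\nu^*\sG\otimes\sF,\omega_X)\\
&\overset{(ii)}{\simeq}\Hom(R\psi(\nu^*\sG\otimes\sF),\omega_s)\\
&\overset{(iii)}{\simeq}\Hom(\sG\otimes R\psi\sF,\omega_s)\\
&\overset{(iv)}{\simeq}\Hom(\sG,D(R\psi\sF)),
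\end{align*}
where (i) and (iv) are adjunctions, (ii) is Lemma \ref{trace}, and (iii) is
composition with the isomorphism $\rho_\sG$ of Corollary \ref{projection}.

To identify the composite, write a morphism $g\colon\sG\to R\psi(\Dad\sF)$ as
$R\psi(g')\circ\epsilon$ with $g'\colon\nu^*\sG\to\Dad\sF$. The first three maps
send $g$ to
\[
t\circ R\psi(\ev)\circ R\psi(g'\otimes1)\circ\cup\circ(\epsilon\otimes1)
\;=\;t\circ R\psi(\ev)\circ\cup\circ(g\otimes1),
\]
where the equality is the naturality of the cup product. The right side is
\eqref{eq:pairing} composed with $g\otimes1$, which (iv) sends to
$\theta_\sF\circ g$. Hence $\Hom(\sG,\theta_\sF)$ is bijective.

\smallskip
(2) Consider the square
\[
\begin{tikzcd}[row sep=large,column sep=large]
R\psi\sF\arrow[r,"R\psi(\delta_\sF)"]\arrow[d,"\delta_{R\psi\sF}"']
& R\psi(\Dad\Dad\sF)\arrow[d,"\theta_{\Dad\sF}"]\\
DD(R\psi\sF)\arrow[r,"D(\theta_\sF)"]
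& D(R\psi(\Dad\sF)).
\end{tikzcd}
\]
Each of the two composites corresponds to a pairing
$R\psi\sF\otimes R\psi(\Dad\sF)\to\omega_s$. Let $\tau$ denote the exchange of
two tensor factors. By the definitions of $\delta$ and $\theta$ and the
naturality of $\cup$, the composite through the upper right corner gives
$t\circ R\psi(\ev)\circ R\psi(\tau)\circ\cup$. The other one gives
$t\circ R\psi(\ev)\circ\cup\circ\tau$. These agree because the cup product is
symmetric, so the square commutes. By (1), applied to $\sF$ and to $\Dad\sF$, the
bottom and right arrows are isomorphisms.

\smallskip
(3) Let $\sF\in\cD^b(X)$ and let $\sC$ be a cone of $\delta_\sF$. Let $U$ be fine
and \'etale over $X$, and let $\fU$ be a formal model of $U$. By \ref{A:shriek},
$\sC|_U$ is a cone of $\delta_{\sF|_U}$. Part (2), applied to $\fU$, therefore
shows that
\begin{equation}\label{eq:cone}
R\psi_\fU(\sC|_U)=0\iff\delta_{R\psi_\fU(\sF|_U)}\text{ is an isomorphism.}
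\end{equation}
If $\sF$ is semi-constructible, the right side holds by \ref{S:bidual}. Then
$R\Gamma(U,\sC)=0$ by \eqref{eq:leray}. This applies to every affinoid $U$
\'etale over $X$, so $\sC=0$.
\end{proof}

\section{Reflexivity}\label{sec:reflexive}

A complex on a fine space or on a variety is called \emph{reflexive} if its
biduality map $\delta$ is an isomorphism. The last step of the proof above gives
the following criterion.

\begin{cor}[{\cite[Theorem 5.2]{GW}}]\label{criterion}
Let $X$ be a fine $k$-adic space and $\sF\in\cD^b(X)$. The following are
equivalent.
\begin{enumerate}
\item The complex $\sF$ is reflexive.
\item For every fine $U$ \'etale over $X$ and every formal model $\fU$ of $U$,
the complex $R\psi_\fU(\sF|_U)$ is reflexive.
\item Every fine $U$ \'etale over $X$ has a formal model $\fU$ such that
$R\psi_\fU(\sF|_U)$ is reflexive.
\end{enumerate}
\end{cor}

\begin{proof}
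Let $\sC$ be a cone of $\delta_\sF$. If $\sC=0$ then (2) holds by
\eqref{eq:cone}. Since models exist, (2) implies (3). If (3) holds, then
\eqref{eq:cone} and \eqref{eq:leray} give $R\Gamma(U,\sC)=0$ for every fine $U$
\'etale over $X$, so $\sC=0$.
\end{proof}

\begin{rem}
Gaisin and Welliaveetil conjecture that a bounded reflexive complex on a variety
over an algebraically closed field is constructible \cite[Conjecture 5.3]{GW}. We
do not address this conjecture. If it holds, then Corollary \ref{criterion} and
the boundedness of $R\psi_\fU(\sF|_U)$, cf.\ \cite[Corollary 2.8.3]{Hub96}, show
that every reflexive complex in $\cD^b(X)$ is semi-constructible. This is the
conditional half of \cite[Theorem 5.5]{GW}, whose unconditional half is Theorem
\ref{main} (3).
\end{rem}

\end{document}
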